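\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newlist{thmlist}{enumerate}{1}
\setlist[thmlist]{label=\textup{(\roman*)}}

\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\Zc}{\mathsf Z}
\newcommand{\Ac}{\mathsf A}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Piv}{Piv}
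\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\im}{im}

\title{Pivotality, twists on completed centres and a Brauer obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halbig and Zorman characterised quasi-pivotal categories by their anti-Drinfeld centres, and asked when all pivotal structures on the Drinfeld centre come from quasi-pivotal ones.
For abelian rigid linear categories with simple unit and trivial scalars, over any field and without finiteness assumptions, we show that quasi-pivotal structures correspond bijectively to twists on the centre of the presheaf category.
For the linear centre of a locally finite tensor category over a perfect field, the only obstruction to such a correspondence is a class in the Brauer group.
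This answers the question for finite tensor categories over perfect fields.
Counterexamples show that the obstruction does occur and that the correspondence does not extend to all rigid categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article investigates whether the quasi-pivotality of a rigid monoidal category can be read off from its centre alone.
We proceed in two stages.
First, we pass to presheaves, where all relevant coends exist, and obtain an exact correspondence.
Second, we turn to linear completions, where an obstruction appears, and determine the fields over which it matters.

\subsection*{The known correspondence}

A rigid category $\C$ is \emph{quasi-pivotal} if its double dual functor is monoidally isomorphic to conjugation by an invertible object.
For the comodules over a Hopf algebra, this is the existence of a pair in involution.
Write $\Zc(\C)$ for the Drinfeld centre and $\Ac(\C)$ for the anti-Drinfeld centre.
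Our point of departure is the following result of Halbig and Zorman; see also \cite{Zo}.

\begin{theorem}[{\cite{HZ}}]\label{thm:HZ}
For a rigid category $\C$, these conditions are equivalent:
\begin{thmlist}
\item $\C$ is quasi-pivotal.
\item Some object of $\Ac(\C)$ is invertible in $\C$.
\item $\Zc(\C)$ and $\Ac(\C)$ are equivalent as $\Zc(\C)$-module categories.
\end{thmlist}
\end{theorem}

The isomorphism classes of objects as in (ii) form a heap $\Pic\Ac(\C)$, which is in bijection with the equivalence classes of quasi-pivotal structures.
Each such object induces a pivotal structure on the centre, giving a map
\[
\kappa\colon\Pic\Ac(\C)\longrightarrow\Piv\Zc(\C).
\]
Halbig and Zorman describe its fibres, show that it need not be surjective, and ask when it is.
The strongest positive result we know of is due to Shimizu \cite{Sh}: $\kappa$ is bijective for \emph{finite} tensor categories over an \emph{algebraically closed} field.
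Its Hopf algebraic ancestor is the work of Kauffman and Radford \cite{KR}.
Related structures have recently been used to construct string nets \cite{HSS}.

\subsection*{Twists on presheaves}

Without finiteness, $\Zc(\C)$ can be too small to remember $\C$; see Proposition~\ref{prop:small}.
We therefore take the centre of a cocompletion.
It is no longer rigid, but on a braided rigid category pivotal structures are the same as twists \cite{Ye}, and twists make sense without duals.
We write $\Tw$ for the heap of twists of a braided category, and call the category \emph{balanced} if it has one.

By a \emph{tensor category} over a field $k$ we mean a $k$-linear abelian rigid monoidal category with bilinear tensor product, whose unit is simple and has endomorphism ring $k$.
No finiteness is implied.
Let $\PSh(\C)$ be the category of set-valued presheaves with the Day convolution.

\begin{theorem}\label{thm:A}
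Let $\C$ be a tensor category over any field.
The conditions of Theorem~\ref{thm:HZ} are equivalent to:
\begin{thmlist}[start=4]
\item The centre $\Zc(\PSh\C)$ is balanced.
\end{thmlist}
More precisely, $\Pic\Ac(\C)\cong\Tw\Zc(\PSh\C)$ as heaps.
The equivalence of \textup{(i)--(iv)} also holds for every full monoidal subcategory of a tensor category that is closed under duals and retracts.
It fails for some idempotent complete rigid category.
\end{theorem}

\subsection*{Linear completions and the Brauer group}

If $\C$ is \emph{locally finite}, that is, its objects have finite length and its morphism spaces have finite dimension, one may use $\Ind\C$ instead.
For finite $\C$, the twists on $\Zc(\Ind\C)$ are just the pivotal structures on $\Zc(\C)$.
Call $V\in\Ac(\C)$ \emph{Azumaya} if $V\ot V^\vee$ is a non-zero direct sum of copies of the unit of $\Zc(\C)$.
For a finite-dimensional algebra $D$, let $\Zc(\C)_D$ be the category of right $D$-modules in $\Zc(\C)$.

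\begin{theorem}\label{thm:B}
Let $\C$ be a locally finite tensor category over a perfect field $k$, or the category of finite-dimensional comodules over a Hopf algebra with bijective antipode over any field $k$.
There is a morphism of heaps
\[
\ob\colon\Tw\Zc(\Ind\C)\longrightarrow\Br(k)\qquad\text{with}\qquad\Pic\Ac(\C)\cong\ob^{-1}(1).
\]
For a central division algebra $D$ over $k$, the following are equivalent:
\begin{thmlist}
\item Some twist $\theta$ satisfies $\ob(\theta)=[D]$.
\item $\Ac(\C)$ contains an Azumaya object with endomorphism algebra $D$.
\item $\Zc(\C)_D$ and $\Ac(\C)$ are equivalent as $k$-linear $\Zc(\C)$-module categories.
\end{thmlist}
\end{theorem}

For $D=k$, conditions (ii) and (iii) are those of Theorem~\ref{thm:HZ}.
The obstruction is trivial over algebraically closed fields and for Hopf algebras.
Thus, for a Hopf algebra of any dimension with bijective antipode, pairs in involution correspond to twists on the category of all Yetter--Drinfeld modules.
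For a finite tensor category over a perfect field, $\kappa$ is surjective exactly when $\ob$ is trivial.
We can also say precisely which base fields cause problems.

\begin{theorem}\label{thm:C}
Let $k$ be a perfect field.
\begin{thmlist}
\item The map $\kappa$ is surjective for all finite tensor categories over $k$ if and only if $\Br(k)$ is trivial.
\item All locally finite tensor categories $\C$ over $k$ with balanced $\Zc(\Ind\C)$ are quasi-pivotal if and only if $\Br(k)$ is trivial.
\item All finite tensor categories over $k$ with pivotal centre are quasi-pivotal if and only if $\Br(k)$ has no element of order two.
\end{thmlist}
\end{theorem}

We do not know whether Theorem~\ref{thm:B} holds for all locally finite tensor categories over imperfect fields, and we do not characterise the surjectivity of $\kappa$ for arbitrary rigid categories.

The idea of testing a pivotal structure on the (co)free central object is taken from \cite{Sh}, and Lemma~\ref{lem:descent} is a relative of the Hopf bimodule argument used there.
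The map $\ob$ should be compared with the exact sequences for braided Picard groups in \cite{DN}.

\subsection*{Outline}

Section~\ref{sec:prelim} translates twists into families of morphisms to the central monad.
Section~\ref{sec:presheaves} proves the positive statements of Theorem~\ref{thm:A}, and Section~\ref{sec:brauer} proves Theorem~\ref{thm:B}.
Section~\ref{sec:examples} contains the counterexamples and the proof of Theorem~\ref{thm:C}.

\section{Twisted centres, twists and monodromy}\label{sec:prelim}

This section treats both completions at once.
Throughout, $\C$ is an essentially small rigid category.
We suppress coherence isomorphisms and denote identity morphisms by their objects.
Left duals come with $\ev_X\colon X^\vee\ot X\to1$ and $\coev_X\colon1\to X\ot X^\vee$, right duals are written ${}^\vee X$, and $J=(-)^{\vee\vee}$.

In a tensor category the tensor product is exact, and for $X\neq0$ the morphism $\ev_X$ is epic and $\coev_X$ is monic.
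Hence tensoring with a non-zero object is faithful, and tensor products of non-zero morphisms are non-zero.
Moreover,
\begin{equation}\label{eq:inv}
A\ot B\cong1\quad\Longrightarrow\quad A\text{ is invertible.}
\end{equation}
Indeed, $A$, $B$ and $B\ot A$ are then simple, and the non-zero mate $A^\vee\to B$ is an isomorphism.
So $A\ot A^\vee$ and $A^\vee\ot A$ are simple.

\subsection{Centres and their completions}

Let $G$ be a monoidal autoequivalence of $\C$.
An object of the \emph{twisted centre} $\Zc(\C_G)$ is an object $V\in\C$ with a \emph{half-braiding}, that is, a natural family $\sigma_{V,X}\colon V\ot GX\to X\ot V$ with
\[
\sigma_{V,1}=\id,\qquad\sigma_{V,X\ot Y}=(X\ot\sigma_{V,Y})(\sigma_{V,X}\ot GY).
\]
By rigidity, half-braidings are invertible.
We have $\Zc(\C)=\Zc(\C_{\Id})$ and $\Ac(\C)=\Zc(\C_J)$.
We call $V$ \emph{invertible} if it is so in $\C$.

As in \cite[Section~4]{HZ}, half-braidings can be glued and dualised.
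For $V\in\Zc(\C_G)$ and $W\in\Zc(\C_{G'})$ we have $V\ot W\in\Zc(\C_{G'G})$.
Also $V^\vee\in\Zc(\C_{G^{-1}})$, where $\sigma_{V^\vee,GX}$ is the mate of $\sigma_{V,X}^{-1}$, and $\ev_V$ and $\coev_V$ are morphisms of $\Zc(\C)$.
The heap operation on $\Pic\Ac(\C)$ is $V_1\ot V_2^\vee\ot V_3$.

From now on $\V$ denotes either $\PSh\C$ or, if $\C$ is a locally finite tensor category, $\Ind\C$.
In the second case $G$ is assumed to be linear.
The tensor product of $\V$ is cocontinuous in each variable.
Every object is the canonical colimit of the objects of $\C$ mapping to it, and $\V(1,-)$ preserves colimits of this shape.
Consequently $G$ and all half-braidings extend uniquely from $\C$ to $\V$.

The centre $\Zc(\V)$ is braided by $c_{M,N}=\sigma_{M,N}$.
It carries a monoidal autoequivalence $\tilde G$, which sends $M$ to $GM$ with $\sigma_{\tilde GM,GX}=G(\sigma_{M,X})$.
We write $\Iso(G)$ for the heap of monoidal natural isomorphisms $\tilde G\to\Id$.
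On $\Zc(\C)$, the functor $\tilde J$ is the double dual.

A \emph{twist} on $\Zc(\V)$ is a natural automorphism $\theta$ of the identity with $\theta_{M\ot N}=c_{N,M}c_{M,N}(\theta_M\ot\theta_N)$.
The next lemma extends the Drinfeld morphism to objects without duals.
Its proof is given in Appendix~\ref{app}.

\begin{lemma}\label{lem:drinfeld}
There is a natural isomorphism $w\colon\tilde J\to\Id$ on $\Zc(\V)$ such that $w_M\ot w_N=c_{N,M}c_{M,N}\,w_{M\ot N}$.
Hence $\theta\mapsto\theta w$ is an isomorphism of heaps $\Tw\Zc(\V)\to\Iso(J)$.
\end{lemma}

\subsection{Monodromy}

For $V\in\Zc(\C_G)$ and $M\in\Zc(\V)$, put
\[
m_{V,M}=\sigma_{M,V}\,\sigma_{V,M}\colon V\ot GM\longrightarrow V\ot M.
\]
This isomorphism is natural in both variables, and the hexagon axioms give
\begin{align}
m_{V,M\ot N}&=(\sigma_{M,V}\ot N)(M\ot m_{V,N})(\sigma_{V,M}\ot GN),\label{eq:m1}\\
m_{V\ot W,M}&=(V\ot\sigma_{M,W})(m_{V,M}\ot W)(V\ot\sigma_{W,GM}).\label{eq:m2}
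\end{align}

\begin{definition}
For $\zeta\in\Iso(G)$, let $\A_\zeta$ be the full subcategory of $\Zc(\C_G)$ on those $V$ with $m_{V,M}=V\ot\zeta_M$ for all $M\in\Zc(\V)$.
\end{definition}

\begin{lemma}\label{lem:monodromy}
Let $V\in\Zc(\C_G)$.
\begin{thmlist}
\item Suppose that $V\ot-$ is faithful and conservative on $\V$, and that each $m_{V,M}$ has the form $V\ot\zeta_M$.
Then $\zeta\in\Iso(G)$.
In particular, an invertible $V$ lies in exactly one $\A_\zeta$.
\item If $V\in\A_\zeta$ and $W\in\A_{\zeta'}$, then $m_{V\ot W,M}=V\ot W\ot\zeta_M\zeta'_{\tilde GM}$ and $m_{V^\vee,\tilde GM}=V^\vee\ot\zeta_M^{-1}$.
\end{thmlist}
Consequently, for $V_i\in\A_{\zeta_i}$ with $\zeta_i\in\Iso(G)$, we have $V_1\ot V_2^\vee\in\A_{\zeta_1\zeta_2^{-1}}$ and $V_1\ot V_2^\vee\ot V_3\in\A_{\zeta_1\zeta_2^{-1}\zeta_3}$.
\end{lemma}

\begin{proof}
(i) The morphisms $\sigma_{V,M}\colon V\ot\tilde GM\to M\ot V$ and $\sigma_{M,V}$ commute with the glued half-braidings, by the naturality of $\sigma_V$ and of $\sigma_M$, respectively.
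Hence so does $V\ot\zeta_M$.
Cancelling $V$ shows that $\zeta_M$ is an isomorphism in $\Zc(\V)$, natural in $M$.
It is monoidal by \eqref{eq:m1}.
For invertible $V$, the functor $V\ot-$ is an equivalence, so the hypotheses hold.

(ii) The first formula follows from \eqref{eq:m2} and $\sigma_{M,W}(\zeta_M\ot W)=(W\ot\zeta_M)\sigma_{\tilde GM,W}$.
For the second, take mates in $\sigma_{V,M}^{-1}=\sigma_{\tilde GM,V}(\zeta_M^{-1}\ot V)$.
This yields $\sigma_{V^\vee,GM}=\sigma_{\tilde GM,V^\vee}^{-1}(V^\vee\ot\zeta_M^{-1})$.
\end{proof}

For an invertible $V\in\A_\zeta\subseteq\Ac(\C)$, the restriction of $\zeta^{-1}$ to $\Zc(\C)$ is the pivotal structure $\kappa([V])$.

\subsection{The central monad}

For $X\in\V$, the coend $LX=\int^{Y\in\C}Y^\vee\ot X\ot Y$ exists in $\V$.
Write $\pi_{X,Y}$ for its coprojections, and set
\[
\eta_X=\pi_{X,1},\qquad
\partial_{X,Y}=(Y\ot\pi_{X,Y})(\coev_Y\ot X\ot Y)\colon X\ot Y\to Y\ot LX.
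\]
By Day--Street \cite{DS} and Brugui\`eres--Virelizier \cite{BV}, $L$ is a bimonad with unit $\eta$ whose monoidal category of modules is $\Zc(\V)$.
An action $r\colon LM\to M$ corresponds to the half-braiding $\sigma_{M,Y}=(Y\ot r)\partial_{M,Y}$.
The counit is given by $\varepsilon\pi_{1,Y}=\ev_Y$, and the comultiplication by
\[
\Delta_{X,X'}\pi_{X\ot X',Y}=(\pi_{X,Y}\ot\pi_{X',Y})(Y^\vee\ot X\ot\coev_Y\ot X'\ot Y).
\]
Both are morphisms of $\Zc(\V)$, and they send $\eta_1$ to $\id_1$ and $\eta_{X\ot X'}$ to $\eta_X\ot\eta_{X'}$.
We abbreviate
\begin{equation}\label{eq:partial2}
\partial_{X,X',Y}=(\partial_{X,Y}\ot LX')(X\ot\partial_{X',Y})=(Y\ot\Delta_{X,X'})\partial_{X\ot X',Y}.
\end{equation}

Given $\zeta\in\Iso(G)$, define $g_X=\zeta_{LX}\,G(\eta_X)\colon GX\to LX$.
This family is natural.
Since $\zeta$ is monoidal and commutes with $\Delta$ and $\varepsilon$, we have
\begin{equation}\label{eq:grouplike}
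\Delta_{X,X'}\,g_{X\ot X'}=g_X\ot g_{X'},\qquad\varepsilon g_1=\id_1.
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $\zeta$ and $g$ be as above.
\begin{thmlist}
\item An object $V\in\Zc(\C_G)$ lies in $\A_\zeta$ if and only if
\begin{equation}\label{eq:crit}
\partial_{X,V}\,\sigma_{V,X}=V\ot g_X\qquad\text{for all }X\in\C.
\end{equation}
\item Let $V\in\C$ satisfy $\partial_{1,V}=V\ot g_1$.
Suppose that, for all $X,X'\in\C$, the morphisms $\partial_{X,V}$ and $\partial_{X,X',V}$ are monic and $V\ot g_X$ factors through $\partial_{X,V}$.
Then there is a unique half-braiding on $V$ satisfying \eqref{eq:crit}.
\end{thmlist}
\end{lemma}

\begin{proof}
(i) We have $\sigma_{LX,V}(\eta_X\ot V)=\partial_{X,V}$, so $m_{V,LX}(V\ot G\eta_X)=\partial_{X,V}\sigma_{V,X}$.
This proves necessity.
Conversely, \eqref{eq:crit} extends by colimits to all $X\in\V$.
For a module $(M,r)$ we obtain $m_{V,M}=V\ot rg_M$, and $rg_M=\zeta_M\,G(r\eta_M)=\zeta_M$.

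(ii) Define $\sigma_{V,X}$ by \eqref{eq:crit}.
Uniqueness, naturality and $\sigma_{V,1}=\id$ follow by cancelling $\partial_{X,V}$.
By \eqref{eq:partial2} and \eqref{eq:grouplike}, composing either side of the hexagon axiom with $\partial_{X,X',V}$ gives $V\ot g_X\ot g_{X'}$.
\end{proof}

\section{The centre of the presheaf category}\label{sec:presheaves}

In this section $\C$ is a tensor category and $\V=\PSh\C$.
We solve the word problem for the set-valued coends $LX$ by a confluent system of reductions, and then extract an invertible object from \eqref{eq:grouplike}.
For $X=1$, the relation defining the coend is a twisted form of strong shift equivalence in the sense of Williams \cite{Wi}.

\subsection{Reductions}

Fix $n\in\{1,2\}$ and $U,X_1,\dots,X_n\in\C$.
Colimits of presheaves are computed pointwise.
Hence a morphism $U\to LX_1\ot\dots\ot LX_n$ is a class $[Y_1,\dots,Y_n;h]$ of \emph{representatives}
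\[
h\colon U\longrightarrow\bigotimes_{j}\,(Y_j^\vee\ot X_j\ot Y_j).
\]
We call the factors $Y_j^\vee$ and $Y_j$ \emph{legs}, and omit identities when applying a morphism to a leg.
Displaying only the $j$-th variable, the equivalence relation is generated by the \emph{moves}
\begin{equation}\label{eq:move}
(Y;a^\vee p)\sim(Y';ap),
\end{equation}
where $a\colon Y\to Y'$ and the $j$-th factor of the target of $p$ is $Y'^\vee\ot X_j\ot Y$.

If $a$ is monic, we call the left side of \eqref{eq:move} a \emph{reduction} of the right side.
If $a$ is epic, we call the right side a reduction of the left side.
Thus $h$ can be reduced to a subobject $Y'$ of $Y_j$ exactly when it factors through the leg $Y'\subseteq Y_j$.
It can be reduced to a quotient $Y''$ exactly when it factors through the leg $Y''^\vee\subseteq Y_j^\vee$.
By exactness, the result is unique in both cases.
Representatives related by isomorphisms $a$ are identified.
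All representatives with $h=0$ lie in one class, which we denote by $0$.

\begin{lemma}\label{lem:CR}
Two representatives are equivalent if and only if they have a common iterated reduction.
\end{lemma}

\begin{proof}
Factoring $a$ through its image shows that reductions generate the equivalence relation.
By the usual Church--Rosser argument, it suffices to show that two reductions of a representative $h$ can be joined by one further reduction each.
By exactness, $h$ factors through the intersection of the two subobjects of its target that are involved.

Reductions in different variables therefore commute.
Reductions to two subobjects of $Y_j$ are joined by their intersection, and reductions to two quotients by their pushout.
Finally, consider a subobject $m\colon Y'\to Y_j$ and a quotient $e\colon Y_j\to Y''$.
Then $h=e^\vee mp$ for some $p$.
Write $em=m'e'$ with $e'\colon Y'\to I$ epic and $m'\colon I\to Y''$ monic.
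The two reductions are $(Y';e'^\vee m'^\vee p)$ and $(Y'';m'e'p)$, and both reduce to $(I;e'm'^\vee p)$.
\end{proof}

For $a\colon Y_2\to Y_1$, write $\lceil a\rceil=(a\ot Y_2^\vee)\coev_{Y_2}$.
If $a\neq0$, then $\lceil a\rceil$ is monic because $1$ is simple.

\begin{lemma}\label{lem:types}
Let $\gamma\colon1\to L1$ and $x\colon U\to LX$ be non-zero with $\Delta_{1,X}x=\gamma\ot x$.
Every representative of $\gamma$ has an iterated reduction $(Y_1;f)$ with the following property.
There are a representative $(Y_2;h)$ of $x$ and morphisms $a\colon Y_2\to Y_1$ and $p\colon U\to Y_1^\vee\ot X\ot Y_2$ such that
\begin{equation}\label{eq:types}
x=[Y_1;ap]\qquad\text{and}\qquad f\ot h=(Y_1^\vee\ot\lceil a\rceil\ot X\ot Y_2)\,p.
\end{equation}
\end{lemma}

\begin{proof}
Say that a representative of a morphism $U\to L1\ot LX$ has \emph{type I} if it equals $(Y_1^\vee\ot\lceil a\rceil\ot X\ot Y_2)p$ for a pair $(a,p)$ with $[Y_1;ap]=x$.
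Say that it has \emph{type II} if it equals $f\ot h$ with $[Y_1;f]=\gamma$ and $[Y_2;h]=x$.
In either case $a$, $p$, $f$ and $h$ are non-zero.
The class $\Delta_{1,X}x$ has a representative of type I with $a=\id$, and $\gamma\ot x$ has one of type II with prescribed $f$.

A morphism factors through a subobject of a leg if and only if it is killed by the cokernel on that leg.
Tensor products of non-zero morphisms are non-zero.
So every reduction of $f\ot h$ is obtained by reducing $f$ or $h$, and type II is preserved.

Inserting a non-zero morphism out of $1$ is a monomorphism.
So a representative of type I factors through a subobject of an outer leg only if $p$ does, and through a subobject of an inner leg only if $\lceil a\rceil$ does.
Denoting subobjects by $m$ and quotients by $e$, the four possible reductions are
\begin{align*}
(ma',p)&\rightsquigarrow(a',m^\vee p),&(a,e^\vee p')&\rightsquigarrow(ea,p')&&\text{in the variable }Y_1,\\
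(a,mp')&\rightsquigarrow(am,p'),&(a'e,p)&\rightsquigarrow(a',ep)&&\text{in the variable }Y_2.
\end{align*}
None of them changes the class $[Y_1;ap]$, so type I is preserved as well.
Lemma~\ref{lem:CR} now provides a representative of both types.
\end{proof}

\subsection{From twists to invertible objects}

\begin{theorem}\label{thm:presheaf}
Let $\C$ be a tensor category and $\V=\PSh\C$.
For every $\zeta\in\Iso(G)$, the category $\A_\zeta$ contains an invertible object, which is unique up to isomorphism.
\end{theorem}

\begin{proof}
We first find the underlying object.
Since $\varepsilon g_1=\id$, we have $g_1\neq0$, so Lemma~\ref{lem:types} applies to $\gamma=x=g_1$.
Take mates along the two outer legs in \eqref{eq:types}.
Then $f$ and $h$ become non-zero morphisms $f'\colon JY_1\to Y_1$ and $h'\colon{}^\vee Y_2\to Y_2^\vee$ such that $f'\ot h'$ factors through $1$.
Hence $\im f'\ot\im h'\cong1$, and $\beta=\im f'$ is invertible by \eqref{eq:inv}.
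As $f$ factors through $Y_1^\vee\ot\beta$, the class $g_1$ has a representative with object $\beta$.
Using $\varepsilon g_1=\id$ once more, we get
\begin{equation}\label{eq:beta}
g_1=[\beta;\ev_\beta^{-1}],\qquad\text{equivalently}\qquad\partial_{1,\beta}=\beta\ot g_1.
\end{equation}

Next, we claim that each $g_X$ factors through $\pi_{X,\beta}$.
This is clear if $g_X=0$.
Otherwise, apply Lemma~\ref{lem:types} to $x=g_X$ and the representative \eqref{eq:beta} of $\gamma=g_1$.
Since $\beta$ is simple, this representative has no proper reduction.
Thus $Y_1\cong\beta$ and $g_X=[Y_1;ap]$, as claimed.
It follows that $\beta\ot g_X$ factors through $\partial_{X,\beta}$.

A non-zero representative all of whose objects are $\beta$ can only be reduced along isomorphisms.
The automorphisms of $\beta$ are scalars, and these leave the representative unchanged.
A zero representative only reduces to zero representatives.
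By Lemma~\ref{lem:CR}, the morphisms $\pi_{X,\beta}$ and $\pi_{X,\beta}\ot\pi_{X',\beta}$ are therefore monic.
As $\beta$ is invertible, so are $\partial_{X,\beta}$ and $\partial_{X,X',\beta}$.
Lemma~\ref{lem:criterion} now equips $\beta$ with a unique half-braiding for which $\beta\in\A_\zeta$.

If $\beta'\in\A_\zeta$ is also invertible, then $g_1=[\beta';\ev_{\beta'}^{-1}]$ by \eqref{eq:crit}.
Lemma~\ref{lem:CR} gives $\beta'\cong\beta$ in $\C$.
Transporting the half-braiding of $\beta'$ along such an isomorphism preserves \eqref{eq:crit}, so $\beta'\cong\beta$ in $\Zc(\C_G)$.
\end{proof}

For $G=J$, Lemmas~\ref{lem:drinfeld} and~\ref{lem:monodromy} turn this into the isomorphism of heaps in Theorem~\ref{thm:A}.
We now pass to categories that need not be abelian.

\begin{corollary}\label{cor:sub}
Let $\C$ be a full monoidal subcategory of a tensor category $\T$, closed under duals and retracts.
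Then $\C$ is quasi-pivotal if and only if $\Zc(\PSh\C)$ is balanced.
\end{corollary}

\begin{proof}
Necessity holds for every rigid category, by Theorem~\ref{thm:HZ} and Lemmas~\ref{lem:drinfeld} and~\ref{lem:monodromy}.
Conversely, a twist yields a natural family $(g_X)_{X\in\C}$ satisfying \eqref{eq:grouplike}.
Map it to the coends taken over $\T$.
The proofs of Theorem~\ref{thm:presheaf} and Lemma~\ref{lem:criterion}(ii), with $X$ and $X'$ ranging over $\C$ only, give an invertible $\beta\in\T$ with a half-braiding against $\C$.
It remains to see that $\beta\in\C$.

View representatives of $g_1$ as morphisms $f\colon JY\to Y$, and put $f^{(r)}=f\circ Jf\circ\dots\circ J^{r-1}f$, with $f^{(0)}=\id_Y$.
A move relates $f=b\circ Ja$ to $f'=a\circ b$, and then
\[
f'^{(r+1)}=a\circ f^{(r)}\circ J^rb,\qquad f^{(r+1)}=b\circ Jf'^{(r)}\circ J^{r+1}a.
\]
A finite number $r$ of moves connects a representative with object $Y\in\C$ to an isomorphism $f_\beta\colon J\beta\to\beta$.
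Hence the isomorphism $f_\beta^{(r)}$ factors through some $J^sY\in\C$, and $\beta$ is a retract of this object.
\end{proof}

We obtain a criterion in the monadic setting of \cite{HZ} that does not require the double or the anti-double to exist.

\begin{corollary}
Let $H$ be a right exact linear Hopf monad on a pivotal tensor category $\mathcal U$ with trivial Picard group.
Then $H$ admits a pair in involution if and only if $\Zc(\PSh(\mathcal U^H))$ is balanced.
\end{corollary}

\begin{proof}
The modules $\mathcal U^H$ form a tensor category whose invertible objects all have underlying object isomorphic to $1$.
By \cite[Section~6]{HZ}, a pair in involution exists if and only if $\mathcal U^H$ has a quasi-pivotal structure whose invertible object lies over $1$.
Now apply Corollary~\ref{cor:sub}.
\end{proof}

\section{Azumaya objects and the Brauer obstruction}\label{sec:brauer}

In this section $\C$ is a locally finite tensor category over $k$ and $\V=\Ind\C$.
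Reductions are no longer available, since the linear coend has additional relations.
We use descent along the tensor product instead.

\subsection{Descent}

Write $\C$ as the finite-dimensional comodules over a coalgebra, and let $\W=\Ind(\C\boxtimes\C)$ be the category of all comodules over its tensor square.
We have
\[
\W(A\boxtimes B,A'\boxtimes B')=\C(A,A')\ot_k\C(B,B').
\]
Each object of finite length in $\W$ is both a subobject and a quotient of objects of the form $A\boxtimes B$ with $A,B\in\C$.
For $X\in\C$, let $T_X\colon\W\to\V$ be the cocontinuous functor with $T_X(A\boxtimes B)=A\ot X\ot B$, and put $T=T_1$.

We call $\C$ \emph{flat} if all $T_X$ are exact.
This holds if $k$ is perfect, because then a functor that is exact in each variable induces an exact functor on the Deligne product \cite[Propositions~5.7 and~5.13]{De}.
It also holds for the comodules over a Hopf algebra, where the vector space underlying $T_X(w)$ is $w\ot_kX$.
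For related questions over imperfect fields, see \cite{CEOP}.
We assume that $\C$ is flat for the rest of this section.

The canonical map
\begin{equation}\label{eq:inj}
\C(A,A')\ot_k\C(B,B')\longrightarrow\C(A\ot B,A'\ot B')
\end{equation}
is injective.
By duality it suffices to treat $A=B=1$.
There it follows by tensoring the monomorphisms $\C(1,A')\ot_k1\to A'$ and $\C(1,B')\ot_k1\to B'$.

\begin{lemma}\label{lem:descent}
Let $E$ denote the coalgebra $(L1,\Delta_{1,1},\varepsilon)$.
\begin{thmlist}
\item For $X,Y\in\C$, the morphism $\partial_{X,Y}$ is the equaliser of
\[
\partial_{1,Y}\ot LX,\quad Y\ot\Delta_{1,X}\colon\quad Y\ot LX\longrightarrow Y\ot E\ot LX.
\]
\item For every group-like $\gamma\colon1\to E$, some non-zero $V\in\C$ satisfies $\partial_{1,V}=V\ot\gamma$.
\item If $V\in\C$ satisfies $\partial_{1,V}=V\ot\eta_1$, then it is a direct sum of copies of $1$.
\end{thmlist}
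\end{lemma}

\begin{proof}
A non-zero object of finite length in $\W$ is the image of a non-zero morphism $A\boxtimes B\to A'\boxtimes B'$.
By \eqref{eq:inj}, it is not killed by $T$.
So $T$ is exact, faithful and cocontinuous.
It therefore has a right adjoint $R$ and is comonadic by Beck's theorem.

The objects $A\boxtimes U$ generate the Grothendieck category $\W$, so they are dense in the linear sense.
Since $\W(A\boxtimes U,RN)=\V(A,N\ot U^\vee)$, we find
\[
RN=\int^{U\in\C}(N\ot U^\vee)\boxtimes U,
\]
and the coprojections are adjoint to $N\ot\ev_U$.
The unit $\upsilon$ at $A\boxtimes B$ is $(A\ot\coev_B)\boxtimes B$ followed by a coprojection.
Hence
\[
T_XRN=N\ot LX,\qquad T_X(\upsilon_{A\boxtimes B})=A\ot\partial_{X,B},\qquad T_X(\upsilon_{RN})=N\ot\Delta_{1,X}.
\]
In particular, $\W$ is equivalent to the category of right $E$-comodules in $\V$, with $A\boxtimes B$ corresponding to $(A\ot B,A\ot\partial_{1,B})$.

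(i) By comonadicity, $w\to RTw\rightrightarrows RTRTw$ is an equaliser for $w=1\boxtimes Y$.
Apply the exact functor $T_X$.

(ii) The comodule $(1,\gamma)$ is simple, so it embeds into the comodule corresponding to some $A\boxtimes B$.
Thus $A\ot(\partial_{1,B}-B\ot\gamma)$ has a non-zero kernel.
By exactness, $V=\ker(\partial_{1,B}-B\ot\gamma)$ is non-zero.
It satisfies the required equation, since $\partial$ is natural and $V\ot E\to B\ot E$ is monic.

(iii) The objects $V\boxtimes1$ and $1\boxtimes V$ correspond to the same comodule.
So $\id_V=T(\sum_ia_i\boxtimes b_i)=\sum_ib_ia_i$ for some $a_i\colon V\to1$ and $b_i\colon1\to V$.
\end{proof}

\subsection{The classification of twists}

As in the introduction, $V\in\Zc(\C_G)$ is \emph{Azumaya} if $V\ot V^\vee\cong1^{\oplus n}$ in $\Zc(\C)$ for some $n\geq1$.

\begin{theorem}\label{thm:azumaya}
For every $\zeta\in\Iso(G)$, the category $\A_\zeta$ has a unique simple object $V_\zeta$ up to isomorphism, and all its objects are direct sums of copies of $V_\zeta$.
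The algebra $D_\zeta=\End(V_\zeta)$ is a central division algebra, and $V_\zeta$ is invertible if and only if $D_\zeta=k$.
The assignment $\zeta\mapsto V_\zeta$ is a bijection from $\Iso(G)$ to the isomorphism classes of simple Azumaya objects of $\Zc(\C_G)$.
\end{theorem}

\begin{proof}
Suppose that $V\in\C$ satisfies $\partial_{1,V}=V\ot g_1$.
By \eqref{eq:grouplike}, $V\ot g_X$ equalises the pair in Lemma~\ref{lem:descent}(i), so it factors through the monomorphism $\partial_{X,V}$.
The morphisms $\partial_{X,X',V}$ are monic by exactness.
Lemma~\ref{lem:criterion} thus lifts $V$ uniquely to $\A_\zeta$.
By \eqref{eq:crit} and the naturality of $\partial$, every morphism between two such objects commutes with the half-braidings.
Hence $\A_\zeta$ is the full subcategory of $\C$ defined by $\partial_{1,V}=V\ot g_1$.
It is closed under subobjects and is non-zero by Lemma~\ref{lem:descent}(ii), so it contains a simple object $V=V_\zeta$.

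For $G=\Id$ and $\zeta=\id$, Lemma~\ref{lem:descent}(iii) shows that $\A_{\id}$ consists of the direct sums of copies of the unit of $\Zc(\C)$.
If $W\in\A_\zeta$, then $W\ot V^\vee\in\A_{\id}$ by Lemma~\ref{lem:monodromy}.
The epimorphism $W\ot\ev_V$ therefore exhibits $W$ as a quotient of some $V^{\oplus n}$, hence as a sum of copies of $V$.
Taking $W=V$ shows that $V$ is Azumaya, with $V\ot V^\vee\cong D_\zeta\ot_k1$.

Under this isomorphism, $z\ot V^\vee$ and $V\ot z^\vee$ act by left and right multiplication with $z\in D_\zeta$.
They agree if $z$ is central, and then $z\in k$ by \eqref{eq:inj}.
The claim on invertibility follows from \eqref{eq:inv}.

Distinct $\zeta$ have non-isomorphic $V_\zeta$, as $V\ot-$ is faithful.
It remains to show that every Azumaya object $V$ lies in some $\A_\zeta$.
We have $m_{V\ot V^\vee,M}=\id$, so \eqref{eq:m2} gives $m_{V,M}\ot V^\vee=V\ot h$ for some $h\colon GM\ot V^\vee\to M\ot V^\vee$.
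Taking mates on both sides, we obtain
\[
(M\ot\coev_{V^\vee})\,m'=h'\,(\ev_V\ot GM),
\]
where $m'\colon V^\vee\ot V\ot GM\to M$ and $h'\colon GM\to M\ot V^\vee\ot V^{\vee\vee}$ are the mates of $m_{V,M}$ and $h$.
Since $M\ot\coev_{V^\vee}$ is monic and $\ev_V\ot GM$ is epic, $m'=\zeta_M(\ev_V\ot GM)$ for some $\zeta_M$.
This says that $m_{V,M}=V\ot\zeta_M$, and Lemma~\ref{lem:monodromy}(i) applies.
\end{proof}

Every Azumaya object $V$ thus has a class $[\End(V)]\in\Br(k)$.
Tensor products and duals of Azumaya objects are Azumaya by Lemma~\ref{lem:monodromy}(ii), and
\begin{equation}\label{eq:mult}
\End(V\ot W)\cong\End(V)\ot_k\End(W),\qquad\End(V^\vee)\cong\End(V)^{\mathrm{op}}.
\end{equation}
For the first isomorphism, use \eqref{eq:inj} and compare dimensions: $\dim\End(V)$ is the integer $n$ with $V\ot V^\vee\cong1^{\oplus n}$, and this integer is multiplicative.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
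Put $\ob(\theta)=[D_{\theta w}]$, with $w$ as in Lemma~\ref{lem:drinfeld}.
This is a morphism of heaps by Lemma~\ref{lem:monodromy} and \eqref{eq:mult}.
Theorem~\ref{thm:azumaya} identifies $\ob^{-1}(1)$ with $\Pic\Ac(\C)$ and shows that (i) and (ii) are equivalent.

Let $V$ be as in (ii).
The module functor $-\ot_DV\colon\Zc(\C)_D\to\Ac(\C)$ is left adjoint to $-\ot V^\vee$.
The unit is invertible because $V\ot V^\vee\cong D\ot_k1$.
The counit is induced by $\ev\colon V^\vee\ot_DV\to1$.
This morphism is invertible, since tensoring it with $V$ on the left gives $D\ot_DV\cong V$.
This proves (iii).

Conversely, let $V$ be the image of $D\ot_k1$ under an equivalence as in (iii).
Then $\End(V)\cong D$, and naturally in $M\in\Zc(\C)$ we have
\[
\Zc(\C)(M,V\ot V^\vee)\cong\Ac(\C)(M\ot V,V)\cong\Zc(\C)(M,D\ot_k1).
\]
Hence $V$ is Azumaya.
\end{proof}

Let $H$ be a Hopf algebra with bijective antipode $S$.
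We call an automorphism of $H$ \emph{inner} if it has the form
\begin{equation}\label{eq:inner}
h\longmapsto\chi^{-1}(h_{(1)})\,\ell^{-1}h_{(2)}\ell\,\chi(h_{(3)})
\end{equation}
for a group-like $\ell$ and a character $\chi$.
A \emph{pair in involution} is a pair $(\ell,\chi)$ for which this map is $S^2$.

\begin{corollary}\label{cor:hopf}
Pairs in involution of $H$ are in bijection with twists on the category of all Yetter--Drinfeld modules over $H$.
\end{corollary}

\begin{proof}
Let $\C$ be the category of finite-dimensional right $H$-comodules, so that $\Zc(\Ind\C)$ is the category of all Yetter--Drinfeld modules.
An invertible object of $\C$ is a line $kv$ with coaction given by a group-like $\ell$.
A half-braiding on it has the form $v\ot y\mapsto y_{(0)}\chi(y_{(1)})\ot v$ for a character $\chi$.
Since $J$ twists coactions by $S^2$, this map is colinear exactly when $(\ell,\chi)$ is a pair in involution.
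Finally, $\ob$ is trivial.
Indeed, an Azumaya object $V$ has $\dim\End(V)=(\dim V)^2$, so $\End(V)$ is a full matrix algebra.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $\C$ be a finite tensor category over a perfect field.
Then $\Piv\Zc(\C)\cong\Tw\Zc(\Ind\C)$.
The map $\kappa$ is injective, and its image consists of the pivotal structures with trivial obstruction.
\end{corollary}

\begin{proof}
Let $P$ be a projective generator and $X\in\C$.
Every $Y\in\C$ is a quotient of some $P^{\oplus n}$, so dinaturality shows that $\pi_{X,P}$ is epic.
Hence $LX\in\C$, and every object of $\Zc(\Ind\C)$ is the directed union of its subobjects in $\Zc(\C)$.
Therefore $\zeta\mapsto\zeta^{-1}|_{\Zc(\C)}$ is a bijection $\Iso(J)\to\Piv\Zc(\C)$.
Now apply Theorem~\ref{thm:B}.
\end{proof}

\section{Counterexamples}\label{sec:examples}

We now show that the Brauer obstruction occurs, that the centre has to be completed, and that Theorem~\ref{thm:A} needs some hypothesis on $\C$.
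All examples are built from Hopf algebras without pairs in involution.

\subsection{Hopf algebras with few inner powers of \texorpdfstring{$S^2$}{S2}}

The finite-dimensional example below is a generalised Taft algebra of the kind studied by Halbig \cite{Ha}.

\begin{lemma}\label{lem:hopf}
Let $k$ be a field.
\begin{thmlist}
\item If $k^\times$ has an element of infinite order, there is a Hopf algebra over $k$ with bijective antipode on which $S^{2e}$ becomes inner over an extension field only for $e=0$.
\item If $\operatorname{char}k\neq2$, there is a finite-dimensional Hopf algebra over $k$ on which $S^2$ has finite order and $S^{2e}$ becomes inner over an extension field only for even $e$.
\end{thmlist}
\end{lemma}

\begin{proof}
Fix integers $a,b\geq1$ and scalars $\lambda_1,\lambda_2\neq1$ with $\lambda_1^b\lambda_2^a=1$.
Let $B$ be generated by an invertible group-like $u$ and by $x_1,x_2$, with
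\[
ux_j=\lambda_jx_ju,\qquad\Delta(x_j)=x_j\ot1+u_j\ot x_j,\qquad u_1=u^a,\quad u_2=u^{-b}.
\]
Then $S^2(x_j)=q_j^{-1}x_j$, where $q_1=\lambda_1^a$ and $q_2=\lambda_2^{-b}$.
Over any extension field, the group-likes are the powers $u^r$, and all characters vanish on $x_j$.
If \eqref{eq:inner} equals $S^{2e}$ for $\ell=u^r$, then $q_j^e=\chi(u_j)\lambda_j^r$ for $j=1,2$.
Raising these equations to the powers $b$ and $a$ and multiplying them gives
\begin{equation}\label{eq:e}
(q_1^bq_2^a)^e=1.
\end{equation}

For (i), take $a=b=1$ and $\lambda_1=\lambda_2^{-1}$ of infinite order.

For (ii), choose an odd $a\geq3$ that is invertible in $k$.
Let $F=k(i,\omega)$, where $i$ and $\omega$ are roots of unity of orders $4$ and $a$.
Over $F$, take $b=2$, $\lambda_1=i$ and $\lambda_2=-\omega$, and impose the relations
\[
u^{4a}=1,\qquad x_1^4=x_2^a=0,\qquad x_1x_2=-x_2x_1.
\]
The result is the bosonisation of a quantum linear space \cite{AS}, a Hopf algebra of dimension $16a^2$.
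The derivation of \eqref{eq:e} is unchanged, and now $q_1^bq_2^a=-1$.
The tensor product of its Galois conjugates descends to a Hopf algebra over $k$.
If $S^{2e}$ is inner on a tensor product, then it is inner on each factor, so $e$ is even.
\end{proof}

\subsection{Twisting by a Brauer class}

Let $H_0$ be a Hopf algebra over a perfect field $k$ with bijective antipode, and let $n\geq0$ satisfy $S^{2n}=\id$.
Form $H=H_0\rtimes\langle t\rangle$, where $t$ is a group-like generating $\mathbb Z/n$ and $t^{-1}ht=S^2(h)$.
The decomposition $H=\bigoplus_dH_0t^d$ grades the $H$-comodules by $\mathbb Z/n$.
Let $K/k$ be a finite Galois extension with group $\Gamma$, and let $c\in Z^2(\Gamma,K^\times)$ be a normalised cocycle with $c^n=1$.

We define a form of the category of comodules, in the spirit of \cite{EG}.
An object of $\C=\C(H_0,n,c)$ is a finite-dimensional comodule over $H\ot K$ with $s$-semilinear $H$-colinear bijections $\phi_s$, for $s\in\Gamma$, such that
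\[
\phi_s\phi_{s'}=c(s,s')^d\,\phi_{ss'}\qquad\text{in degree }d.
\]
With the tensor product over $K$, this is a locally finite tensor category over $k$.
It is finite if $H$ is finite-dimensional.
By Galois descent, its part of degree zero is the category of finite-dimensional $H_0$-comodules.

\begin{lemma}\label{lem:twist}
The centre $\Zc(\Ind\C)$ has a twist whose obstruction is $[c]$ or $[c]^{-1}$.
If $\Ac(\C)$ has an invertible object of degree $d$, then $[c]^d=1$ and $S^{2(1-d)}$ is inner on $H_0\ot K$.
\end{lemma}

\begin{proof}
Let $V$ be a non-zero finite-dimensional module over the crossed product algebra of $c$.
Give it the coaction $v\mapsto v\ot t$.
Then $V\in\C$, and since $tS^2(h)=ht$, the flip $V\ot JY\to Y\ot V$ is a half-braiding.
The object $V\ot V^\vee$ has trivial coaction, an untwisted semilinear action of $\Gamma$, and the flip as its half-braiding.
By Galois descent it is a sum of copies of the unit, so $V$ is Azumaya.
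Its endomorphism algebra is the commutant of the crossed product, which proves the first claim.

An invertible object is a line over $K$, with coaction given by a group-like $\ell_0t^d$.
Its maps $\phi_s$ trivialise the cocycle $c^d$.
As in the proof of Corollary~\ref{cor:hopf}, its half-braiding against $H_0$-comodules is given by a character $\chi\colon H_0\to K$ with
\[
S^2(h)=S^{2d}\big(\chi^{-1}(h_{(1)})\,\ell_0^{-1}h_{(2)}\ell_0\,\chi(h_{(3)})\big)\qquad\text{for all }h\in H_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\Br(k)$ is trivial, then the conclusions of (i) and (ii) hold by Corollary~\ref{cor:finite} and Theorem~\ref{thm:B}.

Suppose that $\Br(k)$ has no element of order two, and let $\C$ be finite with pivotal centre.
Then $\Ac(\C)$ contains an Azumaya object $V$, whose class has odd order $2r+1$.
By the categorical Radford theorem, $J^2$ is monoidally isomorphic to conjugation by an invertible object; see \cite{ENO} and, over perfect fields, \cite[Corollary~7]{DSS}.
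So $\Zc(\C_{J^{-2}})$ contains an invertible object $\alpha$.
By \eqref{eq:mult}, the object $V^{\ot(2r+1)}\ot\alpha^{\ot r}\in\Ac(\C)$ is Azumaya with trivial class.
Its simple summands are invertible, so $\C$ is quasi-pivotal.

For the converses, let $[c]\in\Br(k)$ have order $N>1$.
As $k$ is perfect, $N$ is prime to the characteristic.
By Kummer theory we may choose $K$ and $c$ with $c^N=1$.

(i) The finite category $\C(k,N,c)$ has a twist with non-trivial obstruction by Lemma~\ref{lem:twist}.
Hence $\kappa$ is not surjective.

(ii) The field $k$ is not algebraic over a finite field, so we may take $H_0$ as in Lemma~\ref{lem:hopf}(i).
By Lemma~\ref{lem:twist}, the category $\C=\C(H_0,0,c)$ has a balanced centre $\Zc(\Ind\C)$.
An invertible object of $\Ac(\C)$ would have degree $1$, contradicting $[c]\neq1$.

(iii) Let $N=2$.
Take $H_0$ as in Lemma~\ref{lem:hopf}(ii), and an even $n>0$ with $S^{2n}=\id$.
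The finite category $\C=\C(H_0,n,c)$ has a pivotal centre.
If $\Ac(\C)$ had an invertible object of degree $d$, then $d$ and $1-d$ would both be even.
\end{proof}

\begin{remark}
The category in the last step is finite, so it admits the central and anti-central monads of \cite{HZ}.
It exists, for example, over $\mathbb Q$ and over $\mathbb R$.
In the counterexample of \cite{HZ} to the surjectivity of $\kappa$, the category itself is pivotal.
Here the source of $\kappa$ is empty while its target is not.
\end{remark}

\subsection{The centre has to be completed}

From now on, $B$ is a Hopf algebra over $\mathbb C$ as in Lemma~\ref{lem:hopf}(i).

\begin{proposition}\label{prop:small}
There is a locally finite tensor category $\C$ over $\mathbb C$ that is not quasi-pivotal, although $\Zc(\C)$ is symmetric and therefore pivotal.
\end{proposition}

\begin{proof}
Let $H=(\bigotimes_{\mathbb Z}B)\rtimes\langle s\rangle$, where the tensor product is restricted and the group-like $s$ shifts the factors.
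Let $\C$ be its category of finite-dimensional comodules.
Suppose that $(\ell_0s^d,\chi)$ is a pair in involution.
Evaluate \eqref{eq:inner} on a factor $B$ outside the support of $\ell_0$.
This forces $d=0$ and makes $S^2$ inner on $B$, a contradiction.

Let $M\in\Zc(\C)$.
Its half-braiding with $\mathbb Cs$ shows that its finite-dimensional coefficient coalgebra is stable under the shift.
This coalgebra is therefore spanned by powers of $s$.
If $s^d$ occurs, then $M\ot Y\cong Y\ot M$ shows that the coefficient coalgebra of every $Y$ of degree zero is stable under the shift by $d$.
So $d=0$, and the coaction of $M$ is trivial.
By naturality, the braiding of $\Zc(\C)$ is then the flip.
\end{proof}

\subsection{Beyond tensor categories}

The last example completes the proof of Theorem~\ref{thm:A}.
It exploits that central objects cannot distinguish the left and right actions of $\End(1)$, an observation made for fusion categories by Sanford \cite{Sa}.

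\begin{proposition}
There is an idempotent complete rigid category $\C$ that is not quasi-pivotal, although $\Zc(\PSh\C)$ is balanced.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the skeletal monoidal groupoid with objects $(\gamma,d)\in\mathbb Z/2\times\mathbb Z$ and automorphism groups $\{\pm1,\pm i\}$.
For an automorphism $f$ of $(\gamma,d)$, put $f\ot f'=f\cdot f'^{(-1)^\gamma}$.
The associator is the cocycle $(-1)^{d_1\gamma_2\gamma_3}$.
All objects are invertible, so the double dual of $\mathcal G$ is monoidally isomorphic to the identity.
Let $\T$ be the $\mathbb Z$-graded category of finite-dimensional comodules over $B\rtimes\langle t\rangle$, where $t$ has infinite order and $t^{-1}ht=S^2(h)$.
Define $\C\subseteq\mathcal G\times\T$ as the full subcategory of pairs $((\gamma,d),Y)$ with $Y$ homogeneous of degree $d$.
It is rigid and idempotent complete.

Suppose that $((\gamma,d),Y)\in\Ac(\C)$ is invertible.
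The second component of its half-braiding against the $B$-comodules makes $S^{2(1-d)}$ inner on $B$, so $d=1$.
Naturality with respect to the automorphism $i$ of the unit gives $\gamma=0$.
Let $z$ be the first component of the half-braiding at $s=((1,0),1)$.
The hexagon axiom for $s\ot s=1$ reads $1=-z^{-1}z$, which is absurd.
So $\C$ is not quasi-pivotal.

Let $F$ be the identity functor of $\C$, with monoidal constraint $(-1)^{\gamma\gamma'}$ in the first component.
This sign compensates for the associator in the hexagon axiom.
Hence the identity in the first component and the flip in the second make $((0,1),\mathbb Ct)$ an invertible object of $\Zc(\C_{FJ})$.
By Lemma~\ref{lem:monodromy}(i), $\tilde F\tilde J$ is monoidally isomorphic to the identity.
By Lemma~\ref{lem:drinfeld}, it remains to show that $\tilde F=\Id$.

Every presheaf decomposes as $M=M_0\sqcup M_1$ according to $\gamma$.
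The two signs by which $\tilde F$ alters a half-braiding cancel.
So $\tilde F$ is the identity functor, with monoidal constraint $-1$ on $M_1\ot N_1$ and $1$ on the other summands.
If $M$ is central, the naturality of its half-braiding at the unit gives $M\ot i=i\ot M$.
On the other hand, $M_1\ot i=i^{-1}\ot M_1$.
Thus $-1=i^2$ acts trivially on $M_1$, and the constraint is the identity.
\end{proof}

\appendix
\section{Additional proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:drinfeld}]
For $Y\in\C$ and $N\in\V$, duality gives a bijection
\[
\rot_Y\colon\V(1,Y\ot N)\cong\V(Y^\vee,N)\cong\V(1,N\ot JY).
\]
It is natural in $Y$ and $N$, and satisfies $\rot_{Y\ot Y'}=\rot_{Y'}\rot_Y$.
Passing to canonical colimits extends it, with these properties, to all $Y\in\V$.

Let $M\in\Zc(\V)$.
The assignment $\rot_M(h)\mapsto\sigma_{M,N}h$ is a bijection $\V(1,N\ot JM)\to\V(1,N\ot M)$, natural in $N$.
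By duality and the density of $\C$, it is induced by a unique isomorphism $w_M\colon JM\to M$.
Thus
\begin{equation}\label{eq:w}
(N\ot w_M)\rot_M(h)=\sigma_{M,N}\,h\qquad\text{for all }h\colon1\to M\ot N.
\end{equation}
This holds for $N\in\C$, and by colimits for all $N\in\V$.
It shows that $w$ is natural.
For the same reason as above, two morphisms $P\to P'$ agree if they induce the same maps $\V(1,N\ot P)\to\V(1,N\ot P')$ for all $N$.

Let $h\colon1\to M\ot Y\ot N$ with $Y\in\C$, and put $h'=(\sigma_{M,Y}\ot N)h$.
By \eqref{eq:w} and the naturality of $\rot$,
\begin{align*}
\big(N\ot(JY\ot w_M)J(\sigma_{M,Y})\big)\rot_{M\ot Y}(h)
&=\sigma_{M,N\ot JY}\rot_Y(h')\\
&=(N\ot\sigma_{M,JY})\rot_Y(\sigma_{M,Y\ot N}\,h)\\
&=\big(N\ot\sigma_{M,JY}(w_M\ot JY)\big)\rot_{M\ot Y}(h).
\end{align*}
Hence $w_M\colon\tilde JM\to M$ is a morphism of $\Zc(\V)$.

Finally, let $M'\in\Zc(\V)$ and $h\colon1\to M\ot M'\ot N$.
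Using \eqref{eq:w} twice, then the hexagon axioms, and then that $c_{M,M'}$ is a morphism of $\Zc(\V)$, we get
\begin{align*}
(N\ot w_M\ot w_{M'})\rot_{M\ot M'}(h)
&=\sigma_{M',N\ot M}\,\sigma_{M,M'\ot N}\,h\\
&=(N\ot c_{M',M})\,\sigma_{M'\ot M,N}\,(c_{M,M'}\ot N)\,h\\
&=(N\ot c_{M',M}c_{M,M'})\,\sigma_{M\ot M',N}\,h\\
&=(N\ot c_{M',M}c_{M,M'}w_{M\ot M'})\rot_{M\ot M'}(h).
\end{align*}
This is the required formula.
It shows that a natural automorphism $\theta$ of the identity is a twist if and only if $\theta w$ is monoidal.
\end{proof}

\end{document}
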